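# Local fields of a graded Borchers triple without the split isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostelmann and Cadamuro showed that a graded Borchers triple satisfying modular nuclearity defines a field net with locally generated wedge algebras, the Reeh–Schlieder property, twisted Haag duality and weak additivity. We give a simpler proof. Nuclearity and one Hilbert space inequality produce bounded operators $\mathcal H\to\mathcal H\otimes\mathcal H$ that send a left and a right wedge algebra to different tensor factors. Any two such operators give local fields by an explicit formula. When translated to infinity, the suitably normalized operators converge weakly to $\psi\mapsto\psi\otimes\Omega$ or $\psi\mapsto\Omega\otimes\psi$. The theorem is deduced from this formula and these limits.

## 1. Introduction

### The theorem

Let $\mathcal W_R=\{x\in\mathbb R^2:|x^0|<x^1\}$ and $\mathcal W_L=-\mathcal W_R$. For $y-x\in\mathcal W_R$, the double cone with vertices $x,y$ is $O_{x,y}=(\mathcal W_R+x)\cap(\mathcal W_L+y)$. Its causal complement is $O_{x,y}'=(\mathcal W_L+x)\cup(\mathcal W_R+y)$.

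A *graded Borchers triple* $(\mathcal M,U,\Omega,\Gamma)$ on a separable Hilbert space $\mathcal H$ consists of:

* a strongly continuous unitary representation $U$ of $\mathbb R^2$, with spectrum in the closed forward light cone, whose invariant vectors are the multiples of a unit vector $\Omega$;
* a von Neumann algebra $\mathcal M$ for which $\Omega$ is cyclic and separating, and whose translates $\mathcal M_x:=U(x)\mathcal MU(x)^*$ satisfy $\mathcal M_x\subset\mathcal M$ for $x\in\mathcal W_R$ (hence, by continuity, for $x\in\overline{\mathcal W_R}$);
* a unitary involution $\Gamma$ commuting with $U$, with $\Gamma\Omega=\Omega$ and $\Gamma\mathcal M\Gamma=\mathcal M$.

For $A\in B(\mathcal H)$ put $A_\pm=\frac12(A\pm\Gamma A\Gamma)$. The unitary $Z=\frac{1-i}2+\frac{1+i}2\Gamma$ satisfies $Z^2=\Gamma$ and defines the twist
$$A^{\rm tw}=ZAZ^*=A_++i\Gamma A_-.$$
The field algebra of a double cone is
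$$\mathcal F(O_{x,y})=\mathcal M_x^{\rm tw}\cap\mathcal M_y'.$$
For any other open region, $\mathcal F$ is the von Neumann algebra generated by the algebras of the double cones inside it. This net is isotonous and translation covariant.

Let $\Delta$ be the modular operator of $(\mathcal M,\Omega)$, and fix $r\ge0$. Call $O_{x,y}$ *large* if $(y^1-x^1)^2-(y^0-x^0)^2>r^2$. *Modular nuclearity at distance $r$* means that $B\mapsto\Delta^{1/4}B\Omega$ is a nuclear map $\mathcal M_y\to\mathcal H$ whenever $O_{0,y}$ is large. That is, there are bounded functionals $\ell_j$ and vectors $\psi_j$ with
$$\Delta^{1/4}B\Omega=\sum_j\ell_j(B)\psi_j\quad(B\in\mathcal M_y),\qquad \sum_j\|\ell_j\|\,\|\psi_j\|<\infty. \tag{1}$$

**Theorem** ([BC, Theorem 3.8]). *Let $(\mathcal M,U,\Omega,\Gamma)$ be a graded Borchers triple satisfying modular nuclearity at distance $r$, and let $O$ be any large double cone. Then:*

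(a) *$\mathcal F(\mathcal W_R)=\mathcal M^{\rm tw}$ and $\mathcal F(\mathcal W_L)=\mathcal M'$.*

(b) *$\Omega$ is cyclic and separating for $\mathcal F(O)$.*

(c) *$\mathcal F(O)'=\mathcal F(O')^{\rm tw}$.*

(d) *If $e\neq0$ is spacelike or lightlike, then $\bigvee_{t\in\mathbb R}\mathcal F(O+te)=B(\mathcal H)$.*

This is the result that provides the local fields of the fermionic integrable models in [BC].

### Previous proofs

Buchholz, D'Antoni and Longo [BDL90] showed that modular nuclearity implies the split property. Buchholz and Lechner [BL] deduced that the double cone algebras of an ungraded triple are nontrivial. For $\Gamma=1$ and $r=0$, Lechner [Le08, Lemma 2.3 and Theorem 2.5] proved (a)–(c) and weak additivity over all translations; see [Le15] for a positive splitting distance. That proof uses the type III property of wedge algebras, a unitary implementing the split isomorphism, the commutation theorem for tensor products, and Müger's strong additivity lemma [Mü1].

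The graded theorem is due to Bostelmann and Cadamuro, and theirs is the simplest earlier proof I know. They form a graded von Neumann tensor product, show that the vacuum defines a faithful normal state on it, and implement the resulting isomorphism by a unitary. This gives (b). They deduce (a) from the theorems of Tomita and Borchers, together with the theorem that a subalgebra generating a core for $\Delta^{1/2}$ is dense. In a footnote they sketch another route to the same unitary, through [BDL90] and [DL].

### What is new

The contribution is the proof. We replace the implementing unitary by the linear space of all bounded intertwiners. This space is easy to construct, and its elements can be translated independently of one another, so weak limits suffice.

* No split property, type classification, unitary implementation theorem or tensor commutation theorem is used.
* No graded tensor product is used. The intertwiners are defined without reference to $\Gamma$, and one formula, (3), gives both the even and the odd fields.
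* Part (a) becomes a direct limit computation. Parts (a), (b), (c) and the spacelike case of (d) use neither the modular group nor Lorentz covariance.

Our proof also supplies two steps needed for (d) as stated. The argument in [BC] continues a matrix coefficient of $U(te)$ to a half-plane, and then uses weak convergence of $U(te)$ to the vacuum projection. The spectrum condition does not give the continuation for spacelike $e$. Uniqueness of the vacuum does not give the convergence for lightlike $e$, as a tensor product of two chiral theories shows. We avoid the continuation in $t$ and derive the lightlike convergence from nuclearity.

Several ingredients are borrowed. The factorization (4) is as in [BDL90] and [BC, Lemma 3.5]. The combination of analyticity and clustering in Lemma 3(iii) is adapted from [BC, Lemma 3.6], whose approach is inspired by [BDF]. Expressions of the form $V^*(X\otimes1)W$ are modelled on the universal localizing map [BDL86], whose infinite-volume limit was studied in [DDFL]. The factor $\Gamma\otimes1$ in (3) corresponds to the disorder operator of [Mü2] and [BC, Section 4].

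## 2. Tools

Inner products are linear in the second variable. Put $\omega=\langle\Omega,\,\cdot\,\Omega\rangle$, and let $P$ be the projection onto $\mathbb C\Omega$. Note that $\Omega$ is cyclic for every $\mathcal M_x$ and every $\mathcal M_x'$. We use four textbook facts.

**(T1)** A $*$-algebra of operators with no nonzero common null vector has $1$ in its weak closure. This is part of the bicommutant theorem.

**(T2)** Taking the normal part is a linear contractive projection from the dual of a von Neumann algebra onto its predual. If $k,\ell$ are normal, then $k\otimes\ell$ is normal, of norm $\|k\|\|\ell\|$. Every normal functional has the form $\sum_n\langle\xi_n,\,\cdot\,\eta_n\rangle$ with square-summable sequences $(\xi_n),(\eta_n)$. See [Ta, II.2, III.2, IV.5].

**(T3)** For $A\in\mathcal M'$ we have $A\Omega\in\operatorname{dom}\Delta^{-1/2}$ and $\|\Delta^{-1/2}A\Omega\|=\|A^*\Omega\|$. This comes from the polar decomposition defining $\Delta$ [BR, §2.5.2]. By Cauchy–Schwarz, $\|\Delta^{-1/4}A\Omega\|\le\|A\|$.

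**(T4)** If a unitary representation of $\mathbb R^2$ has spectrum in the forward cone, a matrix coefficient that vanishes on a nonempty open set vanishes everywhere. Indeed, on each timelike line it is the continuous boundary value of a function holomorphic in a half-plane. Apply the reflection principle in two independent timelike directions.

We also use clustering.

**Lemma 1.** *Under the hypotheses of the theorem, if $0\ne e\in\overline{\mathcal W_R}$, then $U(te)\to P$ weakly as $t\to\pm\infty$.*

For spacelike $e$ this is standard. The lightlike case is needed only for the lightlike case of (d). Both are proved in Section 5, independently of Sections 3 and 4.

## 3. Cuts

Put $\mathcal K=\mathcal H\otimes\mathcal H$, $\hat\Omega=\Omega\otimes\Omega$ and $\hat U(a)=U(a)\otimes U(a)$. The spectrum of $\hat U$ also lies in the forward cone.

A *cut* in $O=O_{x,y}$ is a bounded operator $V:\mathcal H\to\mathcal K$ such that
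$$VAB=(A\otimes B)V\qquad(A\in\mathcal M_x',\ B\in\mathcal M_y). \tag{2}$$
Since $\mathcal M_x'$ and $\mathcal M_y$ commute, this is equivalent to $V^*(A\otimes B)=ABV^*$ for all such $A,B$. Let $\mathcal I(O)$ be the linear space of cuts in $O$. Three properties are immediate.

* **(I1)** $\mathcal I(O)$ increases with $O$.
* **(I2)** If $V\in\mathcal I(O)$, then $V_a:=\hat U(a)VU(a)^*\in\mathcal I(O+a)$.
* **(I3)** If $V\in\mathcal I(O_{x,y})$, $X\in\mathcal M_x$ and $Y\in\mathcal M_y'$, then $(X\otimes Y)V\in\mathcal I(O_{x,y})$.

**Two cuts give local fields.** For $V,W\in\mathcal I(O)$, we claim that
$$F_+(V,W):=(V^*W)_+\in\mathcal F(O),\qquad F_-(V,W):=\big(V^*(\Gamma\otimes1)W\big)_-\in\mathcal F(O). \tag{3}$$
By (2), $V^*W\in\mathcal M_x\cap\mathcal M_y'$. Also by (2), $C=V^*(\Gamma\otimes1)W$ commutes with $\mathcal M_y$ and satisfies $CA=\Gamma A\Gamma C$ for $A\in\mathcal M_x'$. Hence $C\in(\Gamma\mathcal M_x)\cap\mathcal M_y'$. Both intersections are stable under taking even and odd parts, and $\mathcal M_x^{\rm tw}=(\mathcal M_x)_++\Gamma(\mathcal M_x)_-$. This proves (3).

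The expressions $F_\pm(V,W)$ make sense for all bounded $V,W:\mathcal H\to\mathcal K$. They are weakly continuous in each variable separately.

**Lemma 2** (cuts exist). *If $O$ is large, the ranges of the operators $V^*$, $V\in\mathcal I(O)$, span a dense subspace of $\mathcal H$.*

*Proof.* By (I2) we may take $O=O_{0,y}$. For $A\in\mathcal M'$ and $B\in\mathcal M_y$, (1) gives
$$\omega(AB)=\langle\Delta^{-1/4}A^*\Omega,\Delta^{1/4}B\Omega\rangle=\sum_jk_j(A)\,\ell_j(B), \tag{4}$$
where $k_j(A)=\langle\Delta^{-1/4}A^*\Omega,\psi_j\rangle$. By (T3), $\|k_j\|\le\|\psi_j\|$. The left side of (4) is normal in each variable. So (4) remains true if we replace first all $k_j$, and then all $\ell_j$, by their normal parts. The series $\sum_jk_j\otimes\ell_j$ then converges in norm to a normal functional.

The algebraic tensor product $\mathfrak A=\mathcal M'\odot\mathcal M_y$ has the $*$-representations
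$$\pi(A\otimes B)=AB\ \text{ on }\mathcal H,\qquad \sigma(A\otimes B)=\bigoplus_{n\in\mathbb N}(A\otimes B)\ \text{ on }\mathcal K^\infty=\bigoplus_{n\in\mathbb N}\mathcal K.$$
By (T2), there are $\xi,\eta\in\mathcal K^\infty$ with $\omega(\pi(c))=\langle\xi,\sigma(c)\eta\rangle$ for all $c\in\mathfrak A$. Put $\zeta=\frac12(\xi+\eta)$. Since $\operatorname{Re}\langle u,v\rangle\le\frac14\|u+v\|^2$,
$$\|\pi(c)\Omega\|^2=\langle\sigma(c)\xi,\sigma(c)\eta\rangle\le\|\sigma(c)\zeta\|^2 .$$
Thus $T\sigma(c)\zeta:=\pi(c)\Omega$ defines a contraction on the reducing subspace $\overline{\sigma(\mathfrak A)\zeta}$. Extend it by zero to $\mathcal K^\infty$. Then $T\sigma(c)=\pi(c)T$, and the range of $T$ contains the dense set $\mathcal M_y\Omega$. The restrictions of $T$ to the summands $\mathcal K$ are therefore adjoints of cuts in $O$, and their ranges span a dense subspace. ∎

Call a cut *normalized* if $\langle\hat\Omega,V\Omega\rangle=1$. Define $\iota_1,\iota_2:\mathcal H\to\mathcal K$ by
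$$\iota_1\psi=\psi\otimes\Omega,\qquad \iota_2\psi=\Omega\otimes\psi.$$

**Lemma 3** (moving a cut). *Let $O=O_{x,y}$ be large.*

(i) *There is a normalized cut in $O$.*

(ii) *If $V$ is such a cut and $0\ne e\in\overline{\mathcal W_R}$, then $V_{te}\to\iota_1$ and $V_{-te}\to\iota_2$ weakly as $t\to+\infty$.*

(iii) *$\mathcal I(O)\Omega$ is dense in $\mathcal K$.*

*Proof.* (i) Lemma 2 gives a cut $V\ne0$. By (2) and the density of $\mathcal M_y\Omega$, we have $V\Omega\ne0$. Hence $\langle X^*\Omega\otimes Y^*\Omega,V\Omega\rangle=1$ for some $X\in\mathcal M_x$ and $Y\in\mathcal M_y'$. By (I3), $(X\otimes Y)V$ is a normalized cut.

(ii) By Lemma 1, $\hat U(te)\to P\otimes P$ weakly as $t\to\pm\infty$. So $V_{te}\Omega=\hat U(te)V\Omega\to\hat\Omega$ weakly. For $t\ge0$ we have $\mathcal M_x'\subset\mathcal M_{x+te}'$ and $\mathcal M_y\subset\mathcal M_{y-te}$. Therefore, for $A\in\mathcal M_x'$ and $B\in\mathcal M_y$,
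$$V_{te}A\Omega=(A\otimes1)V_{te}\Omega\to A\Omega\otimes\Omega,\qquad V_{-te}B\Omega=(1\otimes B)V_{-te}\Omega\to\Omega\otimes B\Omega$$
weakly. This suffices, since $\mathcal M_x'\Omega$ and $\mathcal M_y\Omega$ are dense and $\|V_a\|=\|V\|$.

(iii) Shrink $O$ slightly to a large double cone $O_0$ such that $O_0+a\subset O$ for all $a$ near $0$. Let $V$ be a normalized cut in $O_0$. A vector orthogonal to $\mathcal I(O)\Omega$ is orthogonal to $V_a\Omega=\hat U(a)V\Omega$ for $a$ near $0$, hence for all $a$ by (T4). By (ii) with a spacelike $e$, it is orthogonal to $\hat\Omega$. Thus $\hat\Omega\in\overline{\mathcal I(O)\Omega}$. By (I3), this closed subspace contains all $X\Omega\otimes Y\Omega$ with $X\in\mathcal M_x$ and $Y\in\mathcal M_y'$, so it equals $\mathcal K$. ∎

## 4. Proof of the theorem

**(a)** The inclusions $\mathcal F(\mathcal W_R)\subset\mathcal M^{\rm tw}$ and $\mathcal F(\mathcal W_L)\subset\mathcal M'$ follow from the definitions. Fix $e\in\mathcal W_R$ and a normalized cut $V$ in $O$.

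Let $X\in\mathcal M$. For all sufficiently large $s,t$, the double cones $O+se$ and $O+te$ lie in a common double cone $O_{0,z}\subset\mathcal W_R$, with $z$ depending on $s,t$. By (I1)–(I3) and (3),
$$F_\pm\big(V_{se},(X\otimes1)V_{te}\big)\in\mathcal F(\mathcal W_R).$$
Let $t\to\infty$ and then $s\to\infty$. By Lemma 3(ii), $\mathcal F(\mathcal W_R)$ contains $F_\pm(\iota_1,(X\otimes1)\iota_1)$. These two operators are $X_+$ and $\Gamma X_-$. Hence $X^{\rm tw}\in\mathcal F(\mathcal W_R)$.

Let $Y\in\mathcal M'$. Using double cones $O_{z,0}\subset\mathcal W_L$, we get in the same way
$$F_\pm\big(V_{-se},(1\otimes Y)V_{-te}\big)\in\mathcal F(\mathcal W_L).$$
The iterated limits are $F_\pm(\iota_2,(1\otimes Y)\iota_2)=Y_\pm$, because $\Gamma\Omega=\Omega$. Hence $Y\in\mathcal F(\mathcal W_L)$.

**(b)** For $V,W\in\mathcal I(O)$,
$$F_+(V,W)\Omega=\tfrac12(1+\Gamma)V^*W\Omega,\qquad F_-(V,W)\Omega=\tfrac12(1-\Gamma)V^*(\Gamma\otimes1)W\Omega.$$
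The vectors $W\Omega$ are dense in $\mathcal K$ by Lemma 3(iii). So $\overline{\mathcal F(O)\Omega}$ contains both spaces $(1\pm\Gamma)V^*\mathcal K$, and hence $V^*\mathcal K$. By Lemma 2, $\Omega$ is cyclic. It is separating because $\mathcal F(O_{x,y})\subset\mathcal M_y'$.

**(c)** Let $O=O_{x,y}$. Each double cone in $O'$ lies in one of the two components of $O'$. So (a) and translation covariance give $\mathcal F(O')=\mathcal M_x'\vee\mathcal M_y^{\rm tw}$. Since $Z^2=\Gamma$ normalizes $\mathcal M_y$,
$$\mathcal F(O')^{\rm tw}=(\mathcal M_x^{\rm tw})'\vee\mathcal M_y=\mathcal F(O)'.$$

**(d)** Replacing $e$ by $-e$ if necessary, assume $e\in\overline{\mathcal W_R}$. Put $\mathcal R=\bigvee_t\mathcal F(O+te)$. It suffices to show $P\in\mathcal R$, since $\mathcal R$ then contains all rank-one operators by (b). We will obtain $P$ as $\iota_1^*\iota_2$.

Choose a large $O_0$ and $\varepsilon>0$ with $O_0+te\subset O$ for $|t|<\varepsilon$. Let $\mathcal E_t$ be the space of cuts $V$ in $O_0+te$ that are *even*, meaning $V\Gamma=(\Gamma\otimes\Gamma)V$. If $|s-t|<\varepsilon$, then $\mathcal E_s$ and $\mathcal E_t$ both lie in $\mathcal I(O+se)$. The product $V^*W$ of even cuts is even, so (3) gives
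$$\mathcal E_s^*\mathcal E_t\subset\mathcal R. \tag{5}$$
We show that (5) holds for all $s,t$.

If $V$ is any cut in $O_0+te$, then $\frac12\big(V+(\Gamma\otimes\Gamma)V\Gamma\big)\in\mathcal E_t$. So Lemma 3(iii) gives
$$\hat\Omega\in\overline{\mathcal E_t\Omega}. \tag{6}$$
By (2), the closure of $\mathcal E_t\mathcal H$ then contains $A\Omega\otimes B\Omega$ for all $A,B$ in the two wedge algebras belonging to $O_0+te$. Thus $\mathcal E_t\mathcal H$ is total in $\mathcal K$. Also $\mathcal E_t\mathcal E_t^*\mathcal E_t\subset\mathcal E_t$. The span of $\mathcal E_t\mathcal E_t^*$ is therefore a $*$-algebra with no nonzero common null vector, and its weak closure contains $1$ by (T1). Inserting this $1$ gives, for all $s,t,u$,
$$\mathcal E_s^*\mathcal E_u\subset\overline{\operatorname{span}}^{\,\rm weak}\,(\mathcal E_s^*\mathcal E_t)(\mathcal E_t^*\mathcal E_u).$$
So (5) is a transitive relation between $s$ and $t$. It holds when $|s-t|<\varepsilon$, and therefore always.

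By (6), $\mathcal E_0$ contains a normalized cut $V$. Then $V_{se}^*V_{-te}\in\mathcal R$ for all $s,t$. Let $t\to\infty$ and then $s\to\infty$. Lemma 3(ii) gives $P=\iota_1^*\iota_2\in\mathcal R$. ∎

## 5. Proof of Lemma 1

The algebras $\mathcal M_{te}$ decrease as $t$ increases. It is enough to show that
$$\mathcal N_e:=\bigcap_{t\in\mathbb R}\mathcal M_{te}=\mathbb C1.$$
Indeed, this implies:

$(*)$ *Every bounded family $B_t\in\mathcal M_{te}$ with $\omega(B_t)=0$ tends weakly to $0$ as $t\to+\infty$.*

The reason is that each weak limit point lies in $\mathcal N_e$ and is annihilated by $\omega$. Applying $(*)$ to $B_t=U(te)(B-\omega(B))U(te)^*$, with $B\in\mathcal M$, gives $U(te)B\Omega\to PB\Omega$ weakly. Density of $\mathcal M\Omega$ gives the lemma for $t\to+\infty$. Taking adjoints gives it for $t\to-\infty$.

**Spacelike $e$** (the standard argument). Here $\mathcal N_e=\bigcap_{a\in\mathbb R^2}\mathcal M_a$, because $te-a\in\mathcal W_R$ for large $t$. Let $B\in\mathcal N_e$ and $A\in\mathcal M'$ be self-adjoint. All translates of $B$ commute with $A$, so $g(a)=\langle A\Omega,U(a)B\Omega\rangle$ is real.

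The Fourier transforms of $g$ and $\bar g$ are finite measures supported in opposite cones, which meet only at $0$. So $g$ is constant. The vectors $A\Omega$ are total, so $B\Omega$ is invariant and hence a multiple of $\Omega$. Since $\Omega$ is separating, $B$ is a scalar.

**Lightlike $e$.** Only here do we use the modular group. Tomita's theorem states that $\Delta^{i\tau}\mathcal M\Delta^{-i\tau}=\mathcal M$ [BR, §2.5.2]. Borchers' theorem [Bo] states that $\Delta^{i\tau}U(a)\Delta^{-i\tau}=U(\Lambda_\tau a)$, where $\Lambda_\tau$ is the boost of rapidity $-2\pi\tau$.

Choose a lightlike $f$ with $e+f\in\mathcal W_R$. The vectors $e,f$ are eigenvectors of the boosts. So for each $t>0$ there is a unitary $D_t=\Delta^{i\tau(t)}$ with
$$D_t\mathcal M_{se+f}D_t^*=\mathcal M_{(s/t)e+tf}\qquad(s\in\mathbb R).$$

Let $B\in U(f)\mathcal N_eU(f)^*=\bigcap_s\mathcal M_{se+f}$ satisfy $\omega(B)=0$. Taking $s=t^2$ shows that $B_t:=D_tBD_t^*\in\mathcal M_{t(e+f)}$. By $(*)$ for the spacelike vector $e+f$, we have $B_t\to0$ weakly.

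For large $t$, all $B_t$ lie in one algebra $\mathcal M_y$ with $O_{0,y}$ large. Nuclear maps are compact, so the vectors $\Delta^{1/4}B_t\Omega$ eventually lie in a norm-compact set. Pairing with vectors in $\operatorname{dom}\Delta^{1/4}$ shows that their only limit point is $0$. Hence they tend to $0$ in norm. But $\Delta^{1/4}B_t\Omega=D_t\Delta^{1/4}B\Omega$ has constant norm. So $B\Omega=0$ and $B=0$, which proves $\mathcal N_e=\mathbb C1$. ∎
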